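# Finite convergence of the sparse moment-SOS hierarchy via polynomial dual decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonconvex polynomial optimization problems whose objective and constraints are divided among agents, each involving only some of the variables. Under the running intersection property, the sparse moment-SOS hierarchy is known to converge asymptotically. We prove that it is exact at a finite order whenever the global minimizer is unique and satisfies the standard second-order optimality conditions. In particular, it is exact for generic data. In contrast to the dense hierarchy, uniqueness cannot be dropped. Moreover, the required order is bounded in terms of local sizes and regularity margins, independently of the numbers of agents and variables. The proof relaxes the consensus among local copies of the variables and constructs polynomial multipliers for which every local Lagrangian has a single minimizer.

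## I. Introduction

Polynomial optimization problems arising in power networks, sensor localization and trajectory planning have many variables, but each cost term and constraint involves only a few. Lasserre's hierarchy of moment and sum-of-squares (SOS) relaxations [1] ignores this structure, and its matrices quickly become too large. Waki, Kim, Kojima and Muramatsu [2] introduced a sparse hierarchy with small blocks for each group of variables; see [3] for applications. Lasserre [4] proved its asymptotic convergence under the running intersection property. Grimm, Netzer and Schweighofer [5] gave a short proof, and Korda, Magron and Ríos-Zertuche [6] obtained convergence rates.

In computations, both hierarchies are often exact at a finite order. For the dense hierarchy this was explained by Nie [7], building on Scheiderer [8] and Marshall [9]; see also [10]. Exactness holds if the standard optimality conditions hold at every global minimizer, and this is the generic situation.

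The corresponding question for the sparse hierarchy has, to our knowledge, remained open. The closest work is that of Nie, Qu, Tang and Zhang [11]. They characterize exactness through a splitting of the objective into locally certified nonnegative polynomials, and they show that exactness can fail. Their criterion based on optimality conditions assumes that a nonnegative splitting exists, and imposes the conditions on its pieces. Fantuzzi and Fuentes [12] give a rank test that recognizes exactness after a relaxation has been solved.

This paper settles the question using the dual decomposition idea of Zhu and Martínez [13]. They give each agent a copy of the decision vector and allow neighboring copies to disagree slightly, which keeps the multipliers bounded. They recover a global solution of the relaxed problem provided that each local Lagrangian has a single minimizer at the dual limit. With their linear multipliers, this singleton property is an assumption. We show that polynomial multipliers can be chosen to enforce it, and that relaxing the consensus is what keeps their degree bounded.

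*Statement of Contributions.* We prove that the sparse hierarchy is exact at a finite order when the global minimizer is unique and satisfies linear independence, strict complementarity and second-order sufficiency. These conditions concern only the original problem, and they hold generically. We also bound the order independently of the number of agents, so that uniformly regular problems have exact semidefinite relaxations of linear size. Finally, we give a problem with two nondegenerate minimizers for which the dense hierarchy is exact and the sparse one never is. Thus Nie's theorem does not carry over without a further hypothesis.

## II. Problem formulation and preliminaries

Let $V=\{1,\dots,N\}$ be a set of agents. Agent $i$ holds the variables indexed by $I_i\subseteq\{1,\dots,n\}$, and every variable is held by some agent. Write $x_{[i]}=x|_{I_i}$. The problem $(P)$ is

$$
p^*=\min_{x\in\mathbb R^n} f(x):=\sum_{i\in V}f_i(x_{[i]})\quad\text{s.t.}\quad g_\ell(x)\ge0\ \ (\ell\in L^{\ge}),\qquad g_\ell(x)=0\ \ (\ell\in L^{=}),
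$$

where all functions are polynomials. Agent $i$ holds a set $L_i$ of constraints that involve only $x_{[i]}$. Every constraint is held by at least one agent. The constraints in $L_i$ define $X_i\subseteq\mathbb R^{I_i}$. The feasible set $X=\{x: x_{[i]}\in X_i\text{ for all }i\}$ is assumed nonempty.

Let $M_i[r]$ be the set of polynomials

$$
\sigma_0+\sum_{\ell\in L_i\cap L^{\ge}}\sigma_\ell g_\ell+\sum_{\ell\in L_i\cap L^{=}}\tau_\ell g_\ell ,
$$

where the $\sigma$'s are sums of squares in $x_{[i]}$, the $\tau$'s are polynomials in $x_{[i]}$, and each term has degree at most $2r$. The first two assumptions below are the usual ones for asymptotic convergence.

**Assumption II.1 (Running intersection).** There is a tree on $V$ in which the agents holding any given variable form a connected subtree.

**Assumption II.2 (Archimedean condition).** There is a positive integer $R$ such that $R^2-\|x_{[i]}\|^2\in\bigcup_rM_i[r]$ for all $i$.

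**Assumption II.3 (Single nondegenerate minimizer).** Problem $(P)$ has exactly one global minimizer $x^*$. With $A=\{\ell:g_\ell(x^*)=0\}$, the following hold.

- The gradients $\nabla g_\ell(x^*)$, $\ell\in A$, are linearly independent.
- We have $\nabla f(x^*)=\sum_{\ell\in A}\mu_\ell\nabla g_\ell(x^*)$, with $\mu_\ell>0$ for $\ell\in A\cap L^{\ge}$.
- The Hessian of $f-\sum_{\ell\in A}\mu_\ell g_\ell$ at $x^*$ is positive definite on the subspace orthogonal to these gradients.

Root the tree at agent $1$. Let $\pi(i)$ be the parent of $i$, let $\mathrm{ch}(i)$ be its children, and let $V_i$ consist of $i$ and its descendants. Put $S_i=I_i\cap I_{\pi(i)}$ for $i\ne1$, and $S_1=\emptyset$.

### A. Dual problems

The sparse SOS and moment relaxations of order $r$ are the semidefinite programs

$$
d_r^*=\sup\Big\{\gamma: f-\gamma\in\sum_{i\in V}M_i[r]\Big\},\qquad
m_r^*=\inf\{\Lambda(f):\Lambda(1)=1,\ \Lambda\ge0\text{ on each }M_i[r]\}.
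$$

Here $\Lambda$ is a linear functional on the span of the monomials of degree at most $2r$ in the groups $x_{[i]}$. We have $d_r^*\le m_r^*\le p^*$, and we call order $r$ *exact* if $d_r^*=p^*$.

These relaxations are a form of dual decomposition. Give each edge a polynomial multiplier $q_i$ in the variables $S_i$, and set $q_1=0$. The local Lagrangians

$$
f_i-q_i+\sum_{j\in\mathrm{ch}(i)}q_j \tag{1}
$$

sum to $f$. Hence lower bounds for them, certified in the cones $M_i[r]$, add up to a lower bound on $d_r^*$.

### B. Relaxed consensus and regular problems

For local copies $z=(z_i)$ with $z_i\in\mathbb R^{I_i}$, define the disagreement $\Delta(z)\ge0$ by

$$
\Delta(z)^2=\sum_{i\ne1}\big\|z_i|_{S_i}-z_{\pi(i)}|_{S_i}\big\|^2 .
$$

By Assumption II.1, $\Delta(z)=0$ exactly when $z_i=x_{[i]}$ for all $i$ and some $x$.

Given $x^*\in X$ and vectors $\lambda_i\in\mathbb R^{S_i}$, with $\lambda_1=0$, set

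$$
F_i(z_i)=f_i(z_i)-f_i(x^*_{[i]})-\langle\lambda_i,(z_i-x^*_{[i]})|_{S_i}\rangle+\sum_{j\in\mathrm{ch}(i)}\langle\lambda_j,(z_i-x^*_{[i]})|_{S_j}\rangle .
$$

Then $\sum_iF_i(x_{[i]})=f(x)-f(x^*)$. Let $A_i=\{\ell\in L_i:g_\ell(x^*)=0\}$, and let $D_i$ be the Jacobian of $(g_\ell)_{\ell\in A_i}$ at $x^*_{[i]}$. Let $v_i(z_i)\ge0$ be the largest violation at $z_i$ of a constraint in $L_i$.

**Definition II.1 (Regular problem).** Let $B$ be a positive integer. Problem $(P)$ is *$B$-regular* if there are $x^*\in X$, vectors $\lambda_i$ and scalars $\mu_{i\ell}$ such that the following hold for all $i$.

**(R1)** The numbers $R$, $|I_i|$, $|L_i|$ and the number of neighbors of $i$ are at most $B$. So are the degrees and absolute coefficients of $f_i$ and of $g_\ell$, $\ell\in L_i$. Also $R^2-\|x_{[i]}\|^2\in M_i[B]$, and

$$
v_i(z_i)\ge B^{-1}\min\{1,\operatorname{dist}(z_i,X_i)\}^B\quad\text{for }\|z_i\|\le R .
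$$

**(R2)** We have $\nabla F_i(x^*_{[i]})=\sum_{\ell\in A_i}\mu_{i\ell}\nabla g_\ell(x^*_{[i]})$, with $\|\lambda_i\|\le B$ and $|\mu_{i\ell}|\le B$. Also $\|D_i^T\nu\|\ge\|\nu\|/B$ for all $\nu$. Each inequality $\ell\in L_i$ has $\mu_{i\ell}\ge1/B$ if it is active, and $g_\ell(x^*)\ge1/B$ otherwise.

**(R3)** For all $z\in\prod_iX_i$,

$$
\sum_iF_i(z_i)+B\,\Delta(z)^2\ \ge\ \frac1B\sum_i\|z_i-x^*_{[i]}\|^2 .
$$

**Remark II.1.** Condition (R3) says that $x^*$ remains optimal, with quadratic growth, when the copies may disagree at a quadratic cost. Taking $z_i=x_{[i]}$ shows that $x^*$ is the unique minimizer of $(P)$. The definition places no bound on $N$ or $n$. •

### C. Other notation

All norms are Euclidean, and $\|z\|^2=\sum_i\|z_i\|^2$ for a tuple. We put $T_i=\ker D_i$. The *quadratic part* of a polynomial is its homogeneous component of degree two.

## III. The sparse hierarchy and its exactness

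The hierarchy is run as follows.

> **Algorithm 1: The sparse moment-SOS hierarchy**
>
> Start from an order $r\ge1$ such that all the data have degree at most $2r$.
>
> 1. Solve the moment relaxation of order $r$. If it has an optimal solution $\Lambda$, set $\hat x(\Lambda)=(\Lambda(x_1),\dots,\Lambda(x_n))$.
> 2. If $\hat x(\Lambda)\in X$ and $f(\hat x(\Lambda))=m_r^*$, return $\hat x(\Lambda)$.
> 3. Otherwise, increase $r$ by one and repeat.

Since $m_r^*\le p^*$, any returned point is a global minimizer.

**Theorem III.1 (Finite convergence of the sparse hierarchy).** Let Assumptions II.1 and II.2 hold.

1. *(Regularity)* If Assumption II.3 holds, then $(P)$ is $B$-regular for some $B$.

2. *(Dual exactness)* There is an integer $r(B)$, depending only on $B$, such that every $B$-regular problem satisfies
$$
f-p^*-\frac1{8B}\sum_{i\in V}\|x_{[i]}-x^*_{[i]}\|^2\ \in\ \sum_{i\in V}M_i[r(B)]. \tag{2}
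$$
Consequently $d_r^*=m_r^*=p^*$ for all $r\ge r(B)$, and both values are attained.

3. *(Primal recovery)* For a $B$-regular problem and $r\ge r(B)$, every feasible $\Lambda$ satisfies
$$
\|\hat x(\Lambda)-x^*\|^2\le8B\,(\Lambda(f)-p^*).
$$
In particular, Algorithm 1 terminates and returns $x^*$.

For $c\in\mathbb R^n$ and $b=(b_\ell)$, let $(P_{c,b})$ be the problem with objective $f-\langle c,x\rangle$ and constraint polynomials $g_\ell-b_\ell$. These perturbations preserve the sparsity pattern.

**Corollary III.1 (Generic exactness).** Let Assumption II.1 hold. For all $(c,b)$ outside the zero set of some nonzero polynomial, the following is true: if $(P_{c,b})$ is feasible and satisfies Assumption II.2, then its sparse hierarchy is exact at a finite order.

If $(P)$ satisfies Assumption II.2 and its active gradients are independent at every point of $X$, then $(P_{c,0})$ is exact at a finite order for almost every $c$.

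**Corollary III.2 (Box constraints).** Let Assumption II.1 hold and let $X=[-1,1]^n$, with $g_j=1-x_j^2\ge0$ held by every agent that holds $x_j$. Suppose that, for an integer $\beta$:

- the sizes $|I_i|$, the tree degrees, the number of holders of each variable, and the degrees and absolute coefficients of the $f_i$ are at most $\beta$;
- $f(x)-p^*\ge\|x-x^*\|^2/\beta$ on $X$, where $x^*$ is a minimizer;
- for each $j$, either $|x_j^*|\le1-1/\beta$, or $|x_j^*|=1$ and $|\partial_jf(x^*)|\ge1/\beta$.

Then the sparse hierarchy is exact at an order that depends only on $\beta$.

## IV. Discussion

Condition (R3) expresses exactness of an augmented Lagrangian. Its derivation from uniqueness and second-order conditions follows a classical pattern; see Rockafellar [14]. As observed in [13], augmentation couples the agents and so prevents decomposition. Theorem III.1 replaces the coupling penalty with polynomial multipliers, which keep the Lagrangian separable.

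The multipliers come from approximating dynamic programming value functions, an idea used in [5] for strictly positive polynomials. A uniform approximation loses a positive constant and therefore gives only asymptotic convergence. We need an error bounded by a small multiple of the *squared distance to the minimizer*.

With exact consensus, the value functions can be infinite arbitrarily close to the minimizer. With relaxed consensus, they are finite and Lipschitz, and they agree with quadratic forms up to a cubic error. The constants in these estimates do not depend on the size of the tree.

For fixed $B$, the exact relaxation has $O(N)$ blocks of bounded size. Our proof uses compactness and gives no explicit formula for $r(B)$. It also uses $x^*$, but only to show that the multipliers exist; Algorithm 1 needs neither $x^*$ nor $B$. Section VI shows that the order cannot be bounded in terms of dimensions and degrees alone.

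## V. Convergence analysis

We translate coordinates so that $x^*=0$, which does not affect degrees. Then $X_i$ lies in the ball of radius $2R$ about the origin. Whenever the gradient identity in (R2) holds, we can write

$$
F_i=s_i+H_i+E_i,\qquad s_i:=\sum_{\ell\in A_i}\mu_{i\ell}g_\ell , \tag{3}
$$

where $H_i$ is a quadratic form and $E_i$ has only terms of degree at least three. If the multipliers of the active inequalities are positive, then $s_i\ge0$ on $X_i$.

**Lemma V.1 (Regularity).** Under Assumptions II.1–II.3, problem $(P)$ is $B$-regular for all large $B$.

*Proof.* The error bound in (R1) follows from the Łojasiewicz inequality [15, Cor. 2.6.7]. It states that $|\psi|^k\le C|\varphi|$ for some $k$ and $C$, if $\varphi,\psi$ are continuous semialgebraic functions on a compact semialgebraic set and $\psi$ vanishes wherever $\varphi$ does. The rest of (R1) is immediate for large $B$.

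For (R2), divide each $\mu_\ell$ equally among the holders of constraint $\ell$, and call the shares $\mu_{i\ell}$. Let $a_i=\nabla(f_i-s_i)(0)$, extended by zeros to $\mathbb R^n$. Then $\sum_ia_i=0$. Put

$$
\lambda_i=\sum_{j\in V_i}a_j. \tag{4}
$$

By Assumption II.1, a variable outside $S_i$ is held either only inside $V_i$ or only outside $V_i$. In both cases the corresponding coordinate of $\lambda_i$ vanishes. Thus $\lambda_i\in\mathbb R^{S_i}$, and $\nabla F_i(0)=\nabla f_i(0)-a_i=\nabla s_i(0)$. The bounds in (R2) hold for large $B$ by Assumption II.3.

Condition (R3) becomes weaker as $B$ increases. If it always fails, there are $z^k\in\prod_iX_i$ with

$$
\sum_iF_i(z_i^k)+k\Delta(z^k)^2<\|z^k\|^2/k .
$$

In particular $z^k\neq0$. By compactness, $\Delta(z^k)\to0$. Every limit point therefore comes from some $x\in X$ with $f(x)\le p^*$, so $z^k\to0$.

Let $t_k=\|z^k\|$, and pass to a subsequence along which $z^k/t_k\to w$. By (3),

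$$
\sum_is_i(z^k_i)+k\Delta(z^k)^2+\sum_iH_i(z_i^k)\le o(t_k^2).
$$

The first two terms are nonnegative, so both are $O(t_k^2)$. Hence $\Delta(w)=0$, and $g_\ell(z_i^k)=O(t_k^2)$ for $\ell\in A_i$. The latter gives $D_iw_i=0$. We also obtain $\sum_iH_i(w_i)\le0$.

Thus $w_i=u_{[i]}$ for a nonzero $u\in\mathbb R^n$ orthogonal to all active gradients. But $\sum_iH_i(u_{[i]})$ is half the Hessian form in Assumption II.3, which is positive at $u$. This is a contradiction. ∎

From now on $(P)$ is $B$-regular. The symbols $C,C'$ and $\delta$ denote positive constants that **depend only on $B$** and may change between occurrences. A quantity is *bounded* if it is bounded by such a constant.

**Lemma V.2 (Tangent spaces).**

(a) If $w\in T_i$ and $\|w\|\le\delta$, there is $z\in X_i$ with $s_i(z)=0$ and $\|z-w\|\le C\|w\|^2$.

(b) If $z\in X_i$, then $\operatorname{dist}(z,T_i)\le C\,(s_i(z)+\|z\|^2)$.

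*Proof.* Write $(g_\ell(z))_{\ell\in A_i}=D_iz+\omega(z)$. For $\|z\|\le2R$, we have $\|\omega(z)\|\le C\|z\|^2$, and the Jacobian of $\omega$ has norm at most $C\|z\|$. By (R2), the pseudoinverse $D_i^+$ is a right inverse of $D_i$ with norm at most $B$.

For small $\delta$, the map $u\mapsto-D_i^+\omega(w+u)$ is a contraction of the ball $\|u\|\le\|w\|$ into itself. Its fixed point satisfies $\|u\|\le C\|w\|^2$. All constraints in $A_i$ vanish at $z=w+u$. The other constraints remain positive for small $\delta$, by (R2). This proves (a).

For $z\in X_i$, (R2) gives $\sum_{\ell\in A_i}|g_\ell(z)|\le Bs_i(z)$. Therefore

$$
\operatorname{dist}(z,T_i)\le B\|D_iz\|\le B\,(Bs_i(z)+C\|z\|^2).\qquad∎
$$

Set $\kappa=1/(2B)$ and $\rho=2B$. For $i\ne1$, $y\in\mathbb R^{S_i}$ and $z=(z_j)_{j\in V_i}$, define

$$
J_i(z,y)=\sum_{j\in V_i}\big(F_j(z_j)-\kappa\|z_j\|^2\big)+\rho\sum_{j\in V_i\setminus\{i\}}\big\|z_j|_{S_j}-z_{\pi(j)}|_{S_j}\big\|^2+\rho\,\big\|z_i|_{S_i}-y\big\|^2 .
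$$

The relaxed value function of the subtree is

$$
\Phi_i(y)=\min\Big\{J_i(z,y):z\in\prod_{j\in V_i}X_j\Big\}.
$$

Put $\Phi_1=0$ and $Y_i=[-2R,2R]^{S_i}$.

**Lemma V.3 (Relaxed value functions).** For $i\ne1$ and $z\in\prod_{j\in V_i}X_j$,

$$
J_i(z,y)\ge\kappa\|z\|^2-\rho\|y\|^2. \tag{5}
$$

Moreover, $|\Phi_i(y)|\le\rho\|y\|^2$, every minimizer satisfies $\|z\|\le C\|y\|$, and $\Phi_i$ is $C$-Lipschitz on $Y_i$. For every $i\in V$ and $z_i\in X_i$,

$$
F_i(z_i)-\Phi_i(z_i|_{S_i})+\sum_{j\in\mathrm{ch}(i)}\Phi_j(z_i|_{S_j})\ge\kappa\|z_i\|^2. \tag{6}
$$

*Proof.* Apply (R3) with $z_j=0$ for $j\notin V_i$, and use

$$
B\|z_i|_{S_i}\|^2\le\rho\|z_i|_{S_i}-y\|^2+\rho\|y\|^2 .
$$

This gives (5). Since $J_i(0,y)=\rho\|y\|^2$, the bounds on $\Phi_i$ and on its minimizers follow. Each $J_i(z,\cdot)$ is $C$-Lipschitz on $Y_i$, and hence so is their minimum.

Minimizing first over the subtrees of the children gives

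$$
\Phi_i(y)=\min_{z_i\in X_i}\Big\{F_i(z_i)-\kappa\|z_i\|^2+\sum_{j\in\mathrm{ch}(i)}\Phi_j(z_i|_{S_j})+\rho\|z_i|_{S_i}-y\|^2\Big\}.
$$

Taking $y=z_i|_{S_i}$ proves (6) for $i\neq1$. For the root, (6) follows from (R3) by minimizing over all the other copies. ∎

The next lemma is the main estimate. Although the subtree may be arbitrarily large, its Taylor errors are controlled by $\sum_j\|z_j\|^3\le\|z\|^3$.

**Lemma V.4 (Uniform second-order expansion).** For each $i\ne1$ there is a quadratic form $Q_i$ such that, for all $y$,

$$
|Q_i(y)|\le\rho\|y\|^2,\qquad|\Phi_i(y)-Q_i(y)|\le C\|y\|^3 .
$$

*Proof.* Let $\bar J_i$ be obtained from $J_i$ by replacing each $F_j$ with $H_j$. It is a quadratic form in $(z,y)$. Each block of variables occurs in a bounded number of terms, so its matrix has bounded operator norm. Thus

$$
|\bar J_i(z,y)-\bar J_i(w,y)|\le C\|z-w\|\,(\|z\|+\|w\|+\|y\|). \tag{7}
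$$

For $z\in\prod_{j\in V_i}X_j$, (3) gives

$$
\Big|J_i(z,y)-\bar J_i(z,y)-\sum_{j\in V_i}s_j(z_j)\Big|\le C\|z\|^3. \tag{8}
$$

Let $T=\prod_{j\in V_i}T_j$, and take $w\in T$ with $\|w\|\le\delta$. Applying Lemma V.2(a) to each block gives a feasible $z$ with all $s_j(z_j)=0$ and $\|z-w\|\le C\sum_j\|w_j\|^2=C\|w\|^2$. By (7) and (8),

$$
|J_i(z,y)-\bar J_i(w,y)|\le C\|w\|^2(\|w\|+\|y\|). \tag{9}
$$

Apply (9) and (5) to $(tw,ty)$, divide by $t^2$, and let $t\to0$. We obtain

$$
\bar J_i(w,y)\ge\kappa\|w\|^2-\rho\|y\|^2\quad\text{for all }w\in T .
$$

So $\bar J_i(\cdot,0)$ is positive definite on $T$, and $Q_i(y):=\min_{w\in T}\bar J_i(w,y)$ is a quadratic form. Since $\bar J_i(0,y)=\rho\|y\|^2$, we have $|Q_i(y)|\le\rho\|y\|^2$, and the minimizer satisfies $\|w\|\le C\|y\|$. For $\|y\|$ below a constant depending only on $B$, (9) now yields

$$
\Phi_i(y)\le Q_i(y)+C\|y\|^3 .
$$

For the reverse inequality, let $\|y\|\le1$ and let $z$ attain $\Phi_i(y)$. Then $\|z\|\le C\|y\|$, so (8) implies $\sum_js_j(z_j)\le C\|y\|^2$. Let $w$ be the orthogonal projection of $z$ onto $T$. Summing Lemma V.2(b) over the blocks gives $\|z-w\|\le C\|y\|^2$. Since $s_j(z_j)\ge0$, (8) and (7) give

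$$
\Phi_i(y)\ge\bar J_i(z,y)-C\|y\|^3\ge\bar J_i(w,y)-C'\|y\|^3\ge Q_i(y)-C'\|y\|^3 .
$$

This proves the estimate for $\|y\|\le\delta$. For larger $y$, it follows from $|\Phi_i(y)-Q_i(y)|\le2\rho\|y\|^2$. ∎

We can now enforce the singleton property.

**Lemma V.5 (Polynomial multipliers).** There are polynomials $\hat F_i$ in $x_{[i]}$, of bounded degree and with bounded coefficients, such that

$$
\sum_i\hat F_i=f-p^*,\qquad\hat F_i(0)=0,\qquad\nabla\hat F_i(0)=\nabla s_i(0),\qquad\hat F_i(z)\ge\tfrac\kappa2\|z\|^2\ \text{ on }X_i .
$$

*Proof.* For $i\ne1$, define $\varphi_i(y)=(\Phi_i(y)-Q_i(y))/\|y\|^2$ on $Y_i$, with $\varphi_i(0)=0$. Lemma V.4 gives $|\varphi_i(y)|\le C\|y\|$. The numerator is bounded and $C$-Lipschitz. Hence, for $0<t\le1$, the function $\varphi_i$ is $(C/t^3)$-Lipschitz on $\{y\in Y_i:\|y\|\ge t\}$.

Suppose that $\|y-y'\|\le t^4$. Either both points have norm at least $t$, or both have norm at most $2t$. In either case $|\varphi_i(y)-\varphi_i(y')|\le Ct$. Thus the $\varphi_i$ have a common modulus of continuity that depends only on $B$.

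Let $\eta=\kappa/(2B)$. Tensor-product Bernstein approximation gives polynomials $\psi_i$ of bounded degree with $|\psi_i-\varphi_i|\le\eta$ on $Y_i$. Their coefficients are bounded, by equivalence of norms on a finite-dimensional space. Set

$$
h_i(y)=Q_i(y)+\|y\|^2\psi_i(y),
$$

with $h_i=0$ when $S_i$ is empty. Then $h_i$ and its gradient vanish at $0$, and $|h_i(y)-\Phi_i(y)|\le\eta\|y\|^2$ on $Y_i$.

Define $\hat F_i=F_i-h_i+\sum_{j\in\mathrm{ch}(i)}h_j$. Up to a constant, this is (1) with $q_i(y)=\langle\lambda_i,y\rangle+h_i(y)$. The first three assertions are immediate. Agent $i$ has at most $B$ neighbors, so (6) gives $\hat F_i(z)\ge(\kappa-B\eta)\|z\|^2=\frac\kappa2\|z\|^2$ on $X_i$. ∎

It remains to certify these local inequalities at a common order. We use the matrix Positivstellensatz of Scherer and Hol [16], in the following form. Let $b_0=R^2-\|z\|^2$, and let $e_1,\dots,e_m$ be polynomials. If a symmetric polynomial matrix $W$ is positive definite wherever $b_0,e_1,\dots,e_m\ge0$, then

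$$
W=Z_0+b_0Z_b+\sum_{\ell=1}^me_\ell Z_\ell, \tag{10}
$$

where each $Z$ has the form $P^TP$ for a polynomial matrix $P$.

**Lemma V.6 (Uniform matrix certificates).** Let $\beta$ be a positive integer. Suppose that $R$, $m$, the number of variables, the size of $W$, and the degrees and absolute coefficients of $W,e_1,\dots,e_m$ are at most $\beta$. Suppose also that $W(z)\succeq I/\beta$ whenever $\|z\|\le R$ and all $e_\ell(z)\ge-1/\beta$. Then (10) holds with degrees bounded in terms of $\beta$ alone.

*Proof.* Otherwise there is a sequence $(W^k,e^k)$ whose required degrees tend to infinity. Passing to a subsequence, we may fix the integer $R$ and all sizes, and assume that the coefficients converge to those of some $(W,e)$.

If $\|z\|\le R$ and $e(z)\ge0$, then $e^k_\ell(z)\ge-1/\beta$ for large $k$. So $W(z)\succeq I/\beta$. Apply (10) to $W-I/(2\beta)$. With the resulting fixed matrices $Z$, we have

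$$
W^k=Z_0+b_0Z_b+\sum_\ell e^k_\ell Z_\ell+\Big(\frac{I}{2\beta}+G^k\Big),
$$

where $G^k\to0$ in a fixed finite-dimensional space of symmetric polynomial matrices.

Choose a basis $G_1,\dots,G_p$ of this space. For large $a$, every matrix $aI\pm G_j$ is positive definite on the ball, and so has a representation (10) using only $b_0$. Write $G^k=\sum_j\epsilon_j^kG_j$. Then

$$
\frac{I}{2\beta}+G^k=\Big(\frac1{2\beta}-a\sum_j|\epsilon_j^k|\Big)I+\sum_j|\epsilon_j^k|\big(aI+\operatorname{sign}(\epsilon_j^k)G_j\big).
$$

For large $k$, this is a nonnegative combination of finitely many fixed representations. The degrees needed for $W^k$ are therefore bounded, a contradiction. ∎

**Proof of Theorem III.1.** Part 1 is Lemma V.1. For the other parts, let $\alpha=\kappa/4=1/(8B)$ and

$$
u_i(z)=\hat F_i(z)-\alpha\|z\|^2 .
$$

Then $u_i\ge\alpha\|z\|^2$ on $X_i$, and $\sum_iu_i$ is the left side of (2). Fix $i$. We show in three claims that $u_i\in M_i[r]$ for a bounded $r$.

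**Claim 1:** There is a polynomial $U$, of bounded degree and with bounded coefficients, such that:

- $u_i-U\in M_i[r]$ for a bounded $r$;
- $U(0)=0$, $\nabla U(0)=0$, and the quadratic part of $U$ is at least $\frac\alpha2\|z\|^2$;
- $U(z)\ge\frac\alpha4\|z\|^2$ on $X_i$.

*Proof.* The polynomial $u_i-s_i$ and its gradient vanish at $0$. Let $H$ be its quadratic part. Lifting $tw$ by Lemma V.2(a) and letting $t\to0$ shows that $H(w)\ge\alpha\|w\|^2$ on $T_i$. Split any $v$ as $w+v'$, with $w\in T_i$ and $v'\perp T_i$. Then $\|v'\|\le B\|D_iv\|$, and Young's inequality gives

$$
H(v)+C\|D_iv\|^2\ge\tfrac\alpha2\|v\|^2. \tag{11}
$$

Choose a bounded $\bar g\ge1$ with $|g_\ell|\le\bar g$ on $X_i$ for all $\ell\in L_i$. Using multipliers of the type employed by Schweighofer [17], define

$$
U_m=u_i-\sum_{\ell\in A_i\cap L^{\ge}}\mu_{i\ell}\,g_\ell\Big(1-\frac{g_\ell}{\bar g}\Big)^{2m}-\sum_{\ell\in A_i\cap L^{=}}(\mu_{i\ell}-mg_\ell)\,g_\ell .
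$$

This polynomial and its gradient vanish at $0$. Its quadratic part is at least

$$
H(v)+m\min\{1,2/(B\bar g)\}\,\|D_iv\|^2 .
$$

By (11), there is a bounded $m_0$ such that this is at least $\frac\alpha2\|v\|^2$ for all $m\ge m_0$.

Taylor's theorem gives $U_{m_0}(z)\ge\frac\alpha4\|z\|^2$ for $\|z\|\le\delta$. On $X_i$, the value $U_m(z)$ is nondecreasing in $m$. So the same inequality holds on $X_i\cap\{\|z\|\le\delta\}$ for all $m\ge m_0$, with the same $\delta$.

Finally, $t(1-t)^{2m}\le1/(2m)$ on $[0,1]$, so $U_m\ge\alpha\|z\|^2-C/m$ on $X_i$. A bounded $m\ge m_0$ with $C/m\le\alpha\delta^2/2$ handles the remaining points. Take $U=U_m$. The first assertion is visible from its definition. ∎

**Claim 2:** We have $U(z)=z^TW(z)z$, where $W$ is a symmetric polynomial matrix of bounded degree, with bounded coefficients, and $W\succeq\frac\alpha8I$ on $X_i$.

*Proof.* Let $W_0(z)=\int_0^1(1-t)\nabla^2U(tz)\,dt$. Then $U(z)=z^TW_0(z)z$ and $W_0(0)\succeq\frac\alpha2I$. Hence $W_0(z)\succeq\frac\alpha4I$ for $\|z\|\le\delta$.

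Now let $z\in X_i$ with $\|z\|\ge\delta$. Write $v=a\,z/\|z\|+v'$ with $v'\perp z$. By Claim 1 and Young's inequality,

$$
v^TW_0(z)v\ge\tfrac\alpha4a^2-2C|a|\|v'\|-C\|v'\|^2\ge\tfrac\alpha8\|v\|^2-C'\|v'\|^2 .
$$

The matrix $\|z\|^2I-zz^T$ is positive semidefinite and annihilates $z$. Its quadratic form at $v$ equals $\|z\|^2\|v'\|^2$. Therefore

$$
W(z)=W_0(z)+C'\delta^{-2}\big(\|z\|^2I-zz^T\big)
$$

has the required properties. ∎

**Claim 3:** We have $u_i\in M_i[r]$ for a bounded $r$.

*Proof.* Return to the original coordinates. Since $W$ has bounded degree and coefficients, $W\succeq\frac\alpha{16}I$ within distance $\delta$ of $X_i$, for some $\delta<1$. By (R1), this neighborhood contains every $z$ with $\|z\|\le R$ and $v_i(z)\le\delta^B/B$.

Lemma V.6 therefore applies with a bounded $\beta$, where each equality constraint is written as two opposite inequalities. Multiply (10) on the left by $(z-x^*_{[i]})^T$ and on the right by $z-x^*_{[i]}$. Each $Z$ becomes a sum of squares of bounded degree. Since $b_0\in M_i[B]$, it follows that $U\in M_i[r]$ for a bounded $r$. Claim 1 finishes the argument. ∎

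Summing over $i$ proves (2). Adding back the squared norms gives $f-p^*\in\sum_iM_i[r(B)]$, so $d_r^*=m_r^*=p^*$ for $r\ge r(B)$. The value $m_r^*$ is attained by evaluation at $x^*$.

For part 3, apply a feasible $\Lambda$ to (2). Since $\Lambda$ is nonnegative on $(x_j-\Lambda(x_j))^2$, we have $\Lambda((x_j-x_j^*)^2)\ge(\Lambda(x_j)-x_j^*)^2$. Every variable has a holder, so the stated bound follows. ∎

**Proof of Corollary III.1.** We check Assumption II.3 by the standard argument of Spingarn and Rockafellar [18], together with a uniqueness step.

First suppose that $X$ is compact and that the active gradients are independent throughout $X$. The function $c\mapsto\min_{x\in X}(f(x)-\langle c,x\rangle)$ is finite and concave, hence differentiable almost everywhere. The negative of each minimizer is a supergradient. So the minimizer is unique for almost every $c$.

For a set $A$ of constraints, let $\mathcal Z_A$ be the manifold on which the $g_\ell$, $\ell\in A$, vanish and have independent gradients. Consider the map

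$$
\mathcal Z_A\times\mathbb R^A\to\mathbb R^n,\qquad(x,\mu)\mapsto\nabla f(x)-\sum_{\ell\in A}\mu_\ell\nabla g_\ell(x).
$$

Its domain has dimension $n$. By Sard's theorem, almost every $c$ is a regular value of all these maps and avoids the images of the hypersurfaces $\{\mu_\ell=0\}$.

At a minimizer with active set $A$, the first-order conditions say that this map takes the value $c$. Thus strict complementarity holds. Projecting the surjective derivative onto the tangent space shows that the reduced Hessian of the Lagrangian is nonsingular. It is positive semidefinite by the second-order necessary condition, hence positive definite. This proves the second assertion.

For almost every $b$, each $b|_A$ is a regular value of $(g_\ell)_{\ell\in A}$, so the active gradients are independent at every feasible point. Consider the set of $(c,b)$ for which the feasible set is nonempty and compact but Assumption II.3 fails. It is semialgebraic by the Tarski–Seidenberg theorem, and it has measure zero by Fubini's theorem. It therefore lies in the zero set of a nonzero polynomial. ∎

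**Proof of Corollary III.2.** Here constants depend only on $\beta$. Condition (R1) holds with $R=\beta$, because $R^2-\|z_i\|^2\in M_i[1]$ and $v_i(z_i)\ge\operatorname{dist}(z_i,X_i)/\sqrt\beta$.

The multiplier of an active constraint is $|\partial_jf(x^*)|/2$. Divide it equally among its holders, and define $\lambda_i$ by (4). Each coordinate of $\lambda_i$ is a sum of at most $\beta$ bounded terms, so (R2) holds with a bounded $B$.

For (R3), take $z\in\prod_iX_i$. For each $j$, let $x_j$ be a copy of variable $j$ at which $g_j$ is smallest. Then $x\in X$ and $s_i(z_i)\ge s_i(x_{[i]})$.

Put $e^2=\sum_i\|z_i-x_{[i]}\|^2$. The holders of each variable form a subtree with at most $\beta$ vertices, so $e\le\beta\Delta(z)$. On $X_i$, we have $\|\nabla(F_i-s_i)(z_i)\|\le C\|z_i-x^*_{[i]}\|$. Hence

$$
\sum_iF_i(z_i)\ge f(x)-p^*-Ce\,(\|x-x^*\|+e)\ge\frac{\|x-x^*\|^2}{2\beta}-C'e^2 .
$$

Also $\sum_i\|z_i-x^*_{[i]}\|^2\le2\beta\|x-x^*\|^2+2e^2$. Together these give (R3) with $B$ depending only on $\beta$. Theorem III.1 applies. ∎

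## VI. Examples

### A. Two nondegenerate minimizers

Let agent 1 hold $(x,y)$ and agent 2 hold $(y,z)$, with

$$
f=(2+x)y,\qquad X_1=\{1-x^2=0,\ 1-y^2\ge0\},\qquad X_2=\{y-z^2\ge0,\ 1-y^2\ge0\}.
$$

Assumptions II.1 and II.2 hold. We have $p^*=0$, attained exactly at $(\pm1,0,0)$.

At both minimizers, the active gradients are independent and the multiplier of $y-z^2$ is $2+x>0$. The tangent space is the $z$-axis, on which the Hessian of the Lagrangian equals $2(2+x)>0$. Thus only uniqueness fails in Assumption II.3. The dense hierarchy is exact at order two, since

$$
f=\sigma\,(y-z^2)+\sigma z^2+\tfrac y2(1-x^2),\qquad\sigma=1+\tfrac12(1+x)^2 .
$$

Suppose that $f-\gamma\in M_1[r]+M_2[r]$ with $-1\le\gamma\le0$. The second summand cannot involve $z$, so it is a polynomial $q(y)$ of degree at most $2r$. Nonnegativity of the two summands on $X_2$ and $X_1$ gives

$$
q\ge0\ \text{ on }[0,1],\qquad q(y)\le\min\{y,3y\}-\gamma\ \text{ on }[-1,1].
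$$

In particular $0\le q\le2$ on $[0,1]$. Equivalence of norms then gives $|q''|\le C_r$ on $[-1,1]$, for some $C_r\ge1$ depending only on $r$. For $0<t\le1$,

$$
-C_rt^2\le q(t)+q(-t)-2q(0)\le-2t-2\gamma .
$$

Taking $t=1/C_r$ shows that $d_r^*\le-1/(2C_r)<p^*$ for **every** $r$.

### B. Breaking the tie

Add $\epsilon x$ to the preceding objective, with $\epsilon>0$. The unique minimizer is now $(-1,0,0)$, with value $-\epsilon$. Assumption II.3 holds, so Theorem III.1 gives exactness at a finite order.

Since $1-x\in M_1[1]$, the perturbation raises $d_r^*$ by at most $\epsilon$. Order $r$ is therefore not exact when $\epsilon<1/(4C_r)$. The required order tends to infinity as $\epsilon\to0$, although the dimensions and degrees are fixed.

### C. A cycle of agents

Let three agents hold the three pairs among $x_1,x_2,x_3$, subject to $x_j^2=1$. Take

$$
f=x_1x_2+x_2x_3+x_1x_3+\langle c,x\rangle,\qquad\sum_j|c_j|<1 .
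$$

Then $p^*>-2$, and Assumption II.3 holds for almost every such $c$. Give each pair the uniform distribution on $\{(1,-1),(-1,1)\}$. These distributions agree on shared variables and define a feasible $\Lambda$ with $\Lambda(f)=-3$ at every order. So Assumption II.1 cannot be omitted either.

## VII. Conclusions

Under the running intersection and Archimedean conditions, the sparse moment-SOS hierarchy is exact at a finite order for every problem with a single nondegenerate global minimizer, and hence generically. The order is controlled by local sizes and regularity margins, independently of the size of the network. Two questions remain: finding an explicit bound on $r(B)$, and characterizing exactness in terms of the optimality conditions when there are several nondegenerate minimizers.
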